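# A sign-change proof of the Agaskar–Lu uncertainty theorem for graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agaskar and Lu proved that the signals on the interior of a graph's uncertainty curve are exactly the lowest eigenvectors of the matrices $P^2-\alpha L$. Their proof uses analytic perturbation theory. We give a short, self-contained proof of the full theorem. It uses Rayleigh's principle, the connectedness of intervals, and the replacement of a vector $v$ by $-v$. It needs no convexity or separation theorem and no information on how eigenvectors depend on $\alpha$. Multiple eigenvalues and small graphs require no separate treatment.

## 1. The theorem

Let $G$ be a connected graph with $N\ge2$ vertices. Let $L$ be its normalized Laplacian, with eigenvalues $0=\lambda_1\le\dots\le\lambda_N$. Fix a vertex $u_0$ and a semi-metric $d$ on the vertices, and let $P$ be the diagonal matrix of distances from $u_0$.

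For a symmetric matrix $C$, write $C[y]=y^TCy$. The *spectral spread* and *graph spread* of a nonzero signal $y\in\mathbb R^N$ are
$$
\sigma(y)=\frac{L[y]}{\|y\|^2},\qquad \rho(y)=\frac{P^2[y]}{\|y\|^2}.
$$
The *uncertainty curve* is
$$
\gamma(s)=\min\{\rho(y):\sigma(y)=s\},\qquad 0\le s\le\lambda_N .
$$
Let $q(\alpha)$ be the smallest eigenvalue of $M(\alpha)=P^2-\alpha L$, and let $\mathcal S(\alpha)$ be its eigenspace.

**Theorem 1** (Agaskar and Lu [1, Theorem 1]). *Let $x\neq0$ satisfy $0<\sigma(x)<\lambda_N$. Then $\rho(x)=\gamma(\sigma(x))$ if and only if $x\in\mathcal S(\alpha)$ for some $\alpha\in\mathbb R$.*

## 2. Earlier proofs and what is new

The difficulty lies in the "only if" direction. There are three established routes.

**Perturbation theory.** The original proof [1] studies the largest and smallest spectral spreads on $\mathcal S(\alpha)$. It determines their limits, continuity and jumps, using analytic branches of eigenvalues and eigenvectors. It then fills each jump by interpolating within an eigenspace. Koprowski [8] follows the same route for a related curve.

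**Convexity.** For $N\ge3$, the set of all pairs $(\sigma(y),\rho(y))$ is convex. This is a case of Brickman's theorem [3]; see [9] for an elementary proof. Erb [5] develops graph uncertainty principles from this numerical-range viewpoint. Theorem 1 then follows by taking a supporting line and checking that it is not vertical. A variant based on Dines's convexity theorem [4] also covers $N=2$.

**Finsler's lemma.** The non-strict form of Finsler's lemma [6], stated in [11, Theorem 2.3], is the following.

> Let $A,B$ be real symmetric matrices, with $B$ indefinite. If $A[y]\ge0$ whenever $B[y]=0$, then $A-\alpha B$ is positive semidefinite for some real $\alpha$.

Theorem 1 is an instance of this lemma, so citing the lemma would only move the difficulty elsewhere. See [12, 14] for surveys and [10] for a recent treatment. The shortest earlier proof I know goes through the Krein–Šmul'jan ratio inequality [2, Chapter 1, Lemma 1.35 and Corollary 1.36]. I take that argument as the benchmark and write it out in Section 4.

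**What is new.** The contribution is the proof in Section 3. Instead of following the best vector for each $\alpha$, we consider all vectors that do better than $x$. A fixed vector with a different spectral spread does better on an open half-line of values of $\alpha$, so no perturbation theory is needed. Any two vectors that do better are joined, after a sign change, by a segment of such vectors. This observation replaces both the convexity theorem and the ratio inequality.

The individual devices have precedents. Choosing a phase to control a cross term is standard in proofs of the Toeplitz–Hausdorff and Krein–Šmul'jan theorems. Connectedness of an interval of multipliers underlies Yuan's lemma [15] and the topological minimax approach to quadratic duality [13]. I have not found the argument below in the literature, although Finsler's lemma has a long history of rediscovery [14].

## 3. Proof of Theorem 1

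Put $s=\sigma(x)$ and $g=\rho(x)$, and define
$$
B=L-sI,\qquad Q_\alpha=P^2-gI-\alpha B .
$$
If $y\ne0$ and $B[y]=0$, then $Q_\alpha[y]=(\rho(y)-g)\|y\|^2$ for every $\alpha$. Thus $\rho(x)=\gamma(s)$ is equivalent to the following condition, which does not depend on $\alpha$:
$$
Q_\alpha[y]\ge0\quad\text{whenever } B[y]=0. \tag{1}
$$
Also, $Q_\alpha$ differs from $M(\alpha)$ by a multiple of $I$, and $Q_\alpha[x]=0$. The lowest eigenvectors of a symmetric matrix are the minimizers of its Rayleigh quotient, so $x\in\mathcal S(\alpha)$ is equivalent to
$$
Q_\alpha[y]\ge0\quad\text{for all } y. \tag{2}
$$

Clearly (2) implies (1). Conversely, assume (1), and let
$$
U_\pm=\{\alpha\in\mathbb R:\ Q_\alpha[y]<0\text{ for some }y\text{ with }\pm B[y]>0\}.
$$

*The sets $U_+$ and $U_-$ are open and nonempty.* Since $Q_\alpha[y]=Q_0[y]-\alpha B[y]$, each $y$ with $B[y]\neq0$ contributes an open half-line. Both signs of $B[y]$ occur, because $\lambda_1<s<\lambda_N$.

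*They are disjoint.* Otherwise there are $\alpha,u,v$ with $Q_\alpha[u]<0$, $Q_\alpha[v]<0$ and $B[u]>0>B[v]$. Replacing $v$ by $-v$ if necessary, assume $u^TQ_\alpha v\le0$. Then every point $w=(1-t)u+tv$ with $0\le t\le1$ satisfies
$$
Q_\alpha[w]=(1-t)^2Q_\alpha[u]+2t(1-t)\,u^TQ_\alpha v+t^2Q_\alpha[v]<0 .
$$
By the intermediate value theorem, one of these points has $B[w]=0$. This contradicts (1).

Since $\mathbb R$ is connected, some $\alpha$ lies in neither set. For this $\alpha$ we have $Q_\alpha[y]\ge0$ whenever $B[y]\ne0$. Together with (1), this gives (2). ∎

**The picture.** Plot each signal at $(\sigma(y),\rho(y))$, and draw the line of slope $\alpha$ through $(s,g)$. Then $Q_\alpha[y]<0$ says that $y$ lies below the line, and the sign of $B[y]$ says whether it lies to the right or left of $(s,g)$. A steeply rising line has signals below it on the right, and a steeply falling line has signals below it on the left. No line has both. So as the line turns, it passes through a position with no signal below it.

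## 4. Comparison with the shortest earlier argument

Here is the ratio argument for real signals. Its two-root elimination also appears, in a more general setting, in [7].

Assume (1), put $A=Q_0$, and take $u,v$ with $B[u]>0>B[v]$. The polynomial $t\mapsto B[u+tv]$ has roots $t_-<0<t_+$, and (1) applies at both. Eliminating the cross term gives
$$
0\le t_+A[u+t_-v]-t_-A[u+t_+v]=(t_+-t_-)\bigl(A[u]-t_+t_-A[v]\bigr).
$$
By Vieta's formula, $t_+t_-=B[u]/B[v]$. Substituting and dividing by $B[u]$ yields
$$
\sup_{B[v]<0}\frac{A[v]}{B[v]}\ \le\ \inf_{B[u]>0}\frac{A[u]}{B[u]} .
$$
Both index sets are nonempty, so both sides are finite. Choose $\alpha$ between them. Clearing denominators, separately for each sign of $B$, gives (2).

Section 3 uses one zero of $B$ rather than two, and needs to know only that it exists. The elimination identity, Vieta's formula and the ratios all disappear. They are replaced by reading off the signs of three terms.

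| Route | Main intermediate result | How $\alpha$ is found |
|---|---|---|
| Perturbation theory | Analytic eigenvector branches and their crossings | Limits, intermediate values, interpolation at jumps |
| Convexity | Brickman's or Dines's theorem | Separation, then exclusion of a vertical line |
| Ratios | Ratio inequality, by two-root elimination | Between a supremum and an infimum |
| Section 3 | A sum of three terms is negative | Connectedness of $\mathbb R$ |

Compared with the first two routes, the new proof removes a substantial theorem. The ratio argument is already short and elementary, so the gain there is smaller: we remove its algebraic calculation.

## 5. Complements

The proof of Theorem 1 is complete and uses nothing from this section. Here we recover the accompanying structural results of [1], again without its lemmas.

**Corollary 2.** *For $0<s<\lambda_N$,*
$$
\gamma(s)=\max_{\alpha\in\mathbb R}\bigl(q(\alpha)+\alpha s\bigr).
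$$
*In particular, $\gamma$ is convex on this interval.*

*Proof.* Let $x$ attain $\gamma(s)$. Its Rayleigh quotient for $M(\alpha)$ is $\gamma(s)-\alpha s$. This is at least $q(\alpha)$ for every $\alpha$, and Theorem 1 gives equality for some $\alpha$. A maximum of affine functions is convex. ∎

**Scope.** Section 3 uses only that $L$ and $P^2$ are symmetric and that $s$ lies strictly between the extreme eigenvalues of $L$. It therefore applies unchanged to weighted graphs, to the unnormalized Laplacian, and to the curve studied in [8]. Replacing $P^2$ by $-P^2$ characterizes the signals of largest graph spread.

The restriction on $s$ cannot be dropped. At $s=0$ the minimizer is a null vector $f$ of $L$, and all its entries are nonzero. The vector $M(\alpha)f=P^2f$ vanishes at $u_0$ and nowhere else. Hence $f$ is not an eigenvector of any $M(\alpha)$.

**Convexity of the feasible region.** Agaskar and Lu deduce the next result from Barvinok's rank theorem. For completeness, we prove it directly by bending the segment of Section 3 into a third dimension. The strategy of joining two vectors within a level set is the classical one of Hausdorff.

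**Proposition 3** (Brickman [3]; [1, Proposition 1(d)]). *If $N\ge3$, the set $\{(\sigma(y),\rho(y)):y\ne0\}$ is convex.*

*Proof.* Let $p$ lie strictly between the distinct images of two signals $u$ and $v$. Choose affine coordinates in the plane with origin $p$ and with these images on the first axis. The new coordinates of a signal $y$ are $A[y]/\|y\|^2$ and $B[y]/\|y\|^2$, where $A$ and $B$ now denote linear combinations of $L$, $P^2$ and $I$. After orienting the axis,
$$
B[u]=B[v]=0,\qquad A[u]<0<A[v].
$$
We need $w\ne0$ with $A[w]=B[w]=0$. Note that two vectors on which $A$ has opposite signs are linearly independent. Since $N\ge3$, there is a vector $e\ne0$ orthogonal to both $Bu$ and $Bv$.

Suppose $B[e]=0$. If $A[e]=0$, take $w=e$. Otherwise choose $z\in\{u,v\}$ with $A[z]A[e]<0$. The segment from $z$ to $e$ avoids $0$, the form $B$ vanishes on all of it, and $A$ vanishes at some point of it.

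Suppose $B[e]\ne0$. Replacing $v$ by $-v$ if necessary, assume $c=-2u^TBv/B[e]\ge0$. For $0\le t\le1$, put
$$
w(t)=(1-t)u+tv+\sqrt{c\,t(1-t)}\;e .
$$
Then
$$
B[w(t)]=t(1-t)\bigl(2u^TBv+cB[e]\bigr)=0 .
$$
If $w(t)=0$, multiplying by $e^TB$ shows that the coefficient of $e$ is zero. Then $(1-t)u+tv=0$, contradicting independence. So $w(t)$ is a path of nonzero vectors from $u$ to $v$, and $A[w(t)]=0$ for some $t$. ∎

## References

1. A. Agaskar and Y. M. Lu, A spectral graph uncertainty principle, *IEEE Trans. Inform. Theory* 59 (2013), 4338–4356. arXiv:1206.6356.
2. T. Ya. Azizov and I. S. Iokhvidov, *Linear Operators in Spaces with an Indefinite Metric*, Wiley, 1989.
3. L. Brickman, On the field of values of a matrix, *Proc. Amer. Math. Soc.* 12 (1961), 61–66.
4. L. L. Dines, On the mapping of quadratic forms, *Bull. Amer. Math. Soc.* 47 (1941), 494–498.
5. W. Erb, Shapes of uncertainty in spectral graph theory, arXiv:1909.10865.
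6. P. Finsler, Über das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen, *Comment. Math. Helv.* 9 (1936/37), 188–192.
7. S. Gonzalez Zerbo, A. Maestripieri and F. Martínez Pería, Krein–Šmul'jan theorem revisited, arXiv:2507.17525.
8. P. J. Koprowski, Graph theoretic uncertainty and feasibility, arXiv:1603.02059.
9. J. E. Martínez-Legaz, On Brickman's theorem, *J. Convex Anal.* 12 (2005), 139–143.
10. T. J. Meijer, K. J. A. Scheres, S. van den Eijnden, T. Holicki, C. W. Scherer and W. P. M. H. Heemels, A unified non-strict Finsler lemma, arXiv:2403.10306.
11. J. J. Moré, Generalizations of the trust region problem, *Optim. Methods Softw.* 2 (1993), 189–209.
12. I. Pólik and T. Terlaky, A survey of the S-lemma, *SIAM Review* 49 (2007), 371–418.
13. H. Tuy and H. D. Tuan, Generalized S-lemma and strong duality in nonconvex quadratic programming, *J. Global Optim.* 56 (2013), 1045–1072.
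14. F. Uhlig, A recurring theorem about pairs of quadratic forms and extensions: a survey, *Linear Algebra Appl.* 25 (1979), 219–237.
15. Y. Yuan, On a subproblem of trust region algorithms for constrained optimization, *Math. Programming* 47 (1990), 53–63.
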